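\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ntheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thi}{thick}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\ctor}{cotor}
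\DeclareMathOperator{\cctor}{c-cotor}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\cflag}{cof-flag}
\DeclareMathOperator{\iflag}{inj-flag}
\DeclareMathOperator{\ichain}{inj-chain}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Ww}{\mathscr{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lp}{{}^{\perp}}

\begin{document}

\title{Silting complexes and flags of thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Garcia classified the 2-term silting complexes over a finite-dimensional algebra by thick subcategories with enough injectives. We remove the restriction on the number of terms: all silting complexes are classified by $\ZZ$-indexed flags of thick subcategories with enough injectives. Those with $d+1$ terms correspond to certain chains of $d$ thick subcategories of the category of $(d+1)$-term complexes. The bijection is the restriction of an embedding of a larger class of flags into the bounded hereditary cotorsion pairs, and this embedding is onto exactly in the silting-discrete case. We also relate the flags to chains of wide subcategories of the associated hearts.

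\smallskip
\noindent\textbf{Keywords.} Silting object, thick subcategory, cotorsion pair, Verdier quotient, wide subcategory, silting-discrete category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over a field, and put $\D=\K^b(\proj\Lambda)$ and $\K_d=\K^{[-d,0]}(\proj\Lambda)$. A central feature of $\tau$-tilting theory is that the silting objects of $\K_1$ can be described by several kinds of subcategories:
\begin{itemize}
\item[$-$] functorially finite torsion classes of $\Mod\Lambda$ \cite{AIR};
\item[$-$] left finite wide subcategories of $\Mod\Lambda$ \cite{IT,MS};
\item[$-$] complete cotorsion pairs of $\K_1$ \cite{PZ,AT}.
\end{itemize}
M.~Garcia showed that the role of wide subcategories is played in $\K_1$ by thick subcategories.

\begin{ntheorem}[{\cite[Theorems 3.1 and 3.15]{G1}}]\label{old1}
There are mutually inverse bijections $\beta$ and $\iota$ between complete cotorsion pairs in $\K_1$ and thick subcategories of $\K_1$ with enough injectives. A silting object $U$, with minimal approximation triangle $\Lambda\to U^0\to U^1\to\Lambda[1]$, corresponds to $\thi(U^1)$. The modules orthogonal to $\thi(U^1)$ form the left finite wide subcategory attached to $U$.
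\end{ntheorem}

Each item of the list above has since been extended to complexes with more terms; see also \cite{HZ} for a more general setting.

\begin{ntheorem}[\cite{AT,Gu,GZ}]\label{old2}
For $d\geq1$, the basic silting objects of $\K_d$ are in bijection with the complete hereditary cotorsion pairs in $\K_d$. They are also in bijection with the functorially finite positive torsion classes, and with the left finite wide subcategories, of the extended module category $\D^{[-d+1,0]}(\Mod\Lambda)$.
\end{ntheorem}

Thick subcategories are missing from Theorem~\ref{old2}. One of them cannot be enough: for $\Lambda=\Bbbk$, the category $\K_d$ has two thick subcategories and $d+1$ basic silting objects. The hereditary case suggests using chains. There, A.~Buan, I.~Reiten and H.~Thomas related silting objects to $m$-noncrossing partitions \cite{BRT}, and L.~Angeleri H\"ugel and M.~Hrbek proved the following.

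\begin{ntheorem}[\cite{AH}]\label{old3}
If $\Lambda$ is hereditary, then its compact silting complexes correspond to finite $\ZZ$-indexed chains of finite-dimensional homological ring epimorphisms starting in $\Lambda$.
\end{ntheorem}

In this paper we restrict neither the algebra nor the number of terms. A \emph{flag} is a decreasing family $\T=(\T_j)_{j\in\ZZ}$ of thick subcategories of $\D$ which equals $\D$ for $j\ll0$ and $0$ for $j\gg0$. We attach to it the subcategory
\[\iota(\T)=\{X\in\D\mid \Hom_{\D/\T_j}(X,\Lambda[m])=0\text{ for all }m\geq j\text{ and all }j\}.\]
The flag is \emph{cofinite} if the spaces $\bigoplus_{m\geq0}\Hom_{\D/\T_j}(X,Y[m])$ are finite-dimensional. Having \emph{enough injectives} is a condition on each subquotient $\T_j/\T_{j+1}$ separately (Definition~\ref{def-flag}). For a silting object $U$, let $U^n$, $n\in\ZZ$, be the terms of the minimal $U$-resolution of $\Lambda$. When $U\in\K_d$, this resolution has the shape $\Lambda\to U^0\to\dots\to U^d$.

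\begin{theorem*}[\textbf{\ref{main}}]
The map $\iota$ embeds the cofinite flags into the bounded hereditary cotorsion pairs of $\D$, and it has an explicit left inverse $\beta$. These maps restrict to mutually inverse bijections between flags with enough injectives and complete pairs. The resulting bijection from basic silting complexes to flags with enough injectives is
\[U\longmapsto\bigl(\thi(U^n\mid n\geq j)\bigr)_{j\in\ZZ}.\]
\end{theorem*}

This holds in every Hom-finite Krull--Schmidt triangulated category with a silting object $\Lambda$. The proof of Theorem~\ref{old1} uses that $\K_1$ is hereditary and that $U^0$ and $U^1$ have no common summand. For longer complexes, a summand of $U$ may occur in several $U^n$, and $\Lambda$ need not remain presilting in $\D/\T_j$. We therefore argue in the Verdier quotients, using the silting reduction of O.~Iyama and D.~Yang \cite{IY}. The map $\beta$ is obtained by iterating a relative version of Garcia's map. The identity $\beta\iota=\mathrm{id}$ is an analogue of the theorem of F.~Marks and J.~\v{S}\v{t}ov\'i\v{c}ek that a wide subcategory can be recovered from its torsion class \cite{MS}.

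Theorem~\ref{dterm} expresses the bijection inside $\K_d$. Theorem~\ref{wide} shows that the orthogonal $\Ww(\T_j)\subset\D^b(\Mod\Lambda)$ is generated by an explicit wide subcategory $\alpha_j$ of the heart $\HH_U$ attached to $U$. With Theorem~\ref{old2}, they give the following statement, which recovers Theorem~\ref{old1} for $d=1$.

\begin{corollary}
For every $d\geq1$ there are explicit bijections between
\begin{enumerate}[(i)]
\item the set $\silt\K_d$ of isomorphism classes of basic silting objects in $\K_d$;
\item the set $\cctor\K_d$ of complete hereditary cotorsion pairs in $\K_d$;
\item the set $\ichain\K_d$ of resolving chains $\Ss_1\supset\dots\supset\Ss_d$ of thick subcategories of $\K_d$ with enough injectives.
\end{enumerate}
They fit into a commutative diagram in which all maps are injective:
\begin{center}
\begin{tikzcd}[column sep=large]
\cctor\K_d & \silt\K_d \arrow[l,"\sim"'] \arrow[r,"\sim"] \arrow[d] & \ichain\K_d \arrow[ll,bend right=18,"\iota"'] \arrow[d,"\Ww"]\\
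& \{\HH_U\mid U\in\silt\K_d\} \arrow[r,"(\thi\alpha_j)_j"] & \bigl(\thi\D^b(\Mod\Lambda)\bigr)^d .
\end{tikzcd}
\end{center}
\end{corollary}

Finally, we determine when every cotorsion pair comes from a cofinite flag. The result may be compared with Garcia's characterization of $g$-finite algebras \cite{G2}.

\begin{theorem*}[\textbf{\ref{discrete}}]
The map $\iota$ is a bijection from cofinite flags to bounded hereditary cotorsion pairs if and only if $\D$ is silting-discrete. In that case, basic silting objects are in bijection with all cofinite flags.
\end{theorem*}

\section{Preliminaries}

Let $\Bbbk$ be a field. From now on, $\D$ is a non-zero, essentially small, $\Bbbk$-linear, Hom-finite, Krull--Schmidt triangulated category, and $\Lambda$ is a fixed silting object of $\D$. Subcategories are full and closed under isomorphisms. We write $\X*\Y$ for the subcategory of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. An object $V$ \emph{generates} $\thi(V)$. The symbol $\perp$ always refers to positive degrees:
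\begin{align*}
\lp\C&=\{X\mid\Hom(X,\C[m])=0\text{ for all }m>0\},\\
\C^\perp&=\{Y\mid\Hom(\C,Y[m])=0\text{ for all }m>0\}.
\end{align*}

\subsection{Silting objects and cotorsion pairs}

An object $V$ is \emph{presilting} if $V\in\lp V$, and \emph{silting} if it also generates the ambient category. For $V$ presilting, put
\[V^\vee=\bigcup_{r\geq0}\add V[-r]*\dots*\add V,\qquad V^\wedge=\bigcup_{r\geq0}\add V*\dots*\add V[r].\]

\begin{proposition}[{\cite{AI}, \cite[Section 2.4]{IY}}]\label{standard}
Let $V$ be a presilting object of any triangulated category. Then
\begin{gather*}
\thi(V)=V^\vee*V^\wedge[1],\qquad V^\vee\cap V^\wedge=\add V,\\
V^\vee=\thi(V)\cap\lp V,\qquad V^\wedge=\thi(V)\cap V^\perp.
\end{gather*}
Every object of $\thi(V)$ lies in $V^\vee[r]\cap V^\wedge[-r]$ for $r\gg0$.
\end{proposition}

In particular, for $X,Y\in\D$ we have $\Hom(X,Y[m])=0$ for $m\gg0$.

\begin{definition}
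A \textbf{bounded hereditary cotorsion pair} in $\D$ is a pair $(\X,\Y)$ with $\X=\lp\Y$, $\Y=\X^\perp$ and $\Lambda^\vee[-r]\subset\X\subset\Lambda^\vee[r]$ for some $r$. It is \textbf{complete} if $\D=\X*\Y[1]$. We identify the pair with $\X$. We write $\ctor\D$ for the set of these pairs and $\cctor\D$ for the complete ones.
\end{definition}

The complete pairs are the bounded co-t-structures. Hence $U\mapsto U^\vee$ is a bijection from the set $\silt\D$ of isomorphism classes of basic silting objects to $\cctor\D$ \cite{AI,MSSS}.

\begin{definition}
Let $\C$ be an extension-closed subcategory of a triangulated category. An object $E\in\C$ is \textbf{injective} in $\C$ if $\C\subset\lp E$. It is an \textbf{injective cogenerator} if moreover each $X\in\C$ admits a triangle $X\to E'\to X'\to X[1]$ with $E'\in\add E$ and $X'\in\C$.
\end{definition}

If $\C[-1]\subset\C$, or if $\C$ consists of 2-term complexes, injectivity amounts to the usual condition $\Hom(\C,E[1])=0$.

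Let $U$ be silting and $X\in\D$. Choose $N$ such that $Z_N=X[N]$ lies in $U^\wedge$. For $n\leq N$, define recursively triangles
\begin{equation}\label{tower}
Z_{n-1}\longrightarrow U^n(X)\xrightarrow{\ p_n\ }Z_n\longrightarrow Z_{n-1}[1],
\end{equation}
where $p_n$ is a minimal right $\add U$-approximation. We call this the \textbf{minimal $U$-resolution} of $X$. All $Z_n$ lie in $U^\wedge$. Increasing $N$ only adds terms equal to zero, so $U^n(X)$ is well defined for all $n\in\ZZ$. For $m>0$ we have $\Hom(Z_n,U[m])\cong\Hom(Z_N,U[m+N-n])$. Thus $Z_n\in\add U$ for $n\ll0$, and then $Z_{n-1}=0$. So almost all $U^n(X)$ vanish, and $X$ lies in the thick subcategory they generate. We abbreviate $U^n=U^n(\Lambda)$. Since $\bigoplus_nU^n$ is silting, every indecomposable summand of $U$ occurs in some $U^n$.

The next lemma is a variant of \cite[Proposition 2.36]{AI}.

\begin{lemma}\label{mutation}
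Let $\Y\subset\D$ and let $V\in\lp\Y$ be a basic presilting object such that $\thi(V)\cap\lp\Y\neq V^\vee$. Then $V$ has an indecomposable summand $W$ such that $C\in\lp\Y$ in the triangle
\[W\xrightarrow{\ g\ }B\longrightarrow C\longrightarrow W[1]\]
given by a minimal left $\add(V/W)$-approximation $g$.
\end{lemma}

\begin{proof}
The category $\thi(V)\cap\lp\Y$ strictly contains $V^\vee$ and is closed under $[-1]$. So it contains an object $X\in V^\vee[1]$ with $X\notin V^\vee$. Take a triangle $V'\xrightarrow{f}X_0\to X\to V'[1]$ with $V'\in\add V$ and $X_0\in V^\vee$. After splitting off isomorphisms, we may assume that $f$ is radical. We have $V'\neq0$ because $X\notin V^\vee$. Take also a triangle $X_1\to X_0\to V''\to X_1[1]$ with $X_1\in V^\vee[-1]$ and $V''\in\add V$.

Let $W$ be an indecomposable summand of $V'$ and let $Y\in\Y$. Since $\Hom(X,Y[1])$ and $\Hom(X_1,Y)$ vanish, every map $W\to Y$ factors through the radical map $W\to V'\to X_0\to V''$. Hence the $\End(W)$-module $\Hom(W,Y)$ is the sum of its radical and the submodule of maps factoring through $\add(V/W)$. By Nakayama's lemma, $\Hom(g,Y)$ is onto. As $W,B\in\lp Y$, the long exact sequence gives $C\in\lp Y$.
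\end{proof}

\subsection{Verdier quotients}

The following facts are due to Iyama and Yang \cite[Section 3.1]{IY}. We include the short proof.

\begin{lemma}\label{reduction}
Let $V\in\D$ be presilting and put $\N=\thi(V)$.
\begin{enumerate}
\item We have $\D=(\lp V)*V^\wedge[1]=V^\vee[-1]*V^\perp$.
\item Let $X\in\lp V$ and $Y\in V^\perp$. The map $\Hom_\D(X,Y[m])\to\Hom_{\D/\N}(X,Y[m])$ is bijective for $m>0$. For $m=0$ it is onto, and its kernel consists of the maps factoring through $\add V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $X\notin\lp V$, and let $m>0$ be maximal with $\Hom(X,V[m])\neq0$. The cocone $X'$ of a left $\add V[m]$-approximation of $X$ has $\Hom(X',V[n])=0$ for $n\geq m$. Induction on $m$ gives the first equality, and the second is dual.

(2) For $A\in\N$, choose a triangle $A_0\to A\to A_1\to A_0[1]$ with $A_0\in V^\vee$ and $A_1\in V^\wedge[1]$. Every map $X\to A$ factors through $A_0$.

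Consider a fraction $s^{-1}f\colon X\to Y$, where $Y\xrightarrow{s}Y'\to A\to Y[1]$ is a triangle with $A\in\N$. Since $\Hom(A_0,Y[1])=0$, the map $A_0\to A$ lifts to $Y'$. So we can subtract from $f$ a map factoring through $A_0$ and obtain a map factoring through $s$. This proves surjectivity for $m=0$. A map in the kernel factors through some $A\in\N$, hence through $A_0\in V^\vee[-1]*\add V$. It then factors through $\add V$, because $\Hom(V^\vee[-1],Y)=0$. For $m>0$, apply this to $Y[m]$ and use $\Hom(V,Y[m])=0$.
\end{proof}

\begin{definition}
A thick subcategory $\N\subset\D$ is \textbf{cofinite} if the vector space $\bigoplus_{m\geq0}\Hom_{\D/\N}(X,Y[m])$ is finite-dimensional for all $X,Y\in\D$.
\end{definition}

\begin{corollary}\label{presilting-cofinite}
If $V$ is presilting, then $\thi(V)$ is cofinite.
\end{corollary}

\begin{proof}
Given $X$ and $Y$, Lemma~\ref{reduction}(1) allows us to assume $X\in\lp V$ and $Y\in V^\perp$ without changing their isomorphism classes in the quotient. Now apply Lemma~\ref{reduction}(2).
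\end{proof}

For arbitrary cofinite subcategories we use the construction familiar from proofs of Brown representability; compare \cite{BV}.

\begin{lemma}\label{represent}
Let $F$ be a $\Bbbk$-linear homological functor from $\D$ to vector spaces such that $\bigoplus_{m\geq r}F(\Lambda[m])$ is finite-dimensional for every $r$. There are triangles
\[X_{r-1}\to X_r\to P_r[r]\to X_{r-1}[1]\qquad(r\in\ZZ)\]
with $P_r\in\add\Lambda$, such that $F\cong\varinjlim_{r\to-\infty}\Hom(X_r,-)$. Moreover, $F\cong\Hom(X_r,-)$ on $\Lambda^\wedge[r+1]$.
\end{lemma}

\begin{proof}
We construct compatible elements $x_r\in F(X_r)$ such that the induced map $\Hom(X_r,\Lambda[m])\to F(\Lambda[m])$ is bijective for $m>r$ and onto for $m=r$. For $r\gg0$ take $X_r=0$.

Given $(X_r,x_r)$, let $f\colon X_r\to\Lambda[r]^p$ have as components a basis of the kernel for $m=r$, and let $X'$ be its cocone. Since $F(f)(x_r)=0$, the element $x_r$ lifts to some $x'\in F(X')$. As $\Lambda$ is presilting, the long exact sequence shows that $x'$ induces bijections $\Hom(X',\Lambda[m])\to F(\Lambda[m])$ for all $m\geq r$. Put $X_{r-1}=X'\oplus\Lambda[r-1]^q$, and let $x_{r-1}$ consist of $x'$ and a basis of $F(\Lambda[r-1])$. Extend $X'\to X_r$ by zero to $X_{r-1}$. The cone of this map is $\Lambda[r]^{p+q}$, which completes the step.

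The map $\varinjlim\Hom(X_r,-)\to F$ of homological functors is invertible on all shifts of $\Lambda$, hence on $\D$. On $\Lambda^\wedge[r+1]$, all transition maps from stage $r$ onwards are invertible.
\end{proof}

\section{Main results}

\subsection{Flags of thick subcategories and cotorsion pairs}

\begin{definition}\label{def-flag}
A \textbf{flag} is a family $\T=(\T_j)_{j\in\ZZ}$ of thick subcategories of $\D$ such that $\T_j\supset\T_{j+1}$, $\T_j=\D$ for $j\ll0$, and $\T_j=0$ for $j\gg0$. It is \textbf{cofinite} if every $\T_j$ is. It \textbf{has enough injectives} if, for every $j$, the category
\[\A_j(\T)=\{X\in\T_j/\T_{j+1}\mid\Hom_{\D/\T_{j+1}}(X,\Lambda[m])=0\text{ for all }m>0\}\]
has an injective cogenerator. We denote the corresponding sets by $\flag\D$, $\cflag\D$ and $\iflag\D$.
\end{definition}

For a flag $\T$ and $j\in\ZZ$, put
\begin{align*}
\iota_{>j}(\T)&=\{X\in\D\mid\Hom_{\D/\T_i}(X,\Lambda[m])=0\text{ whenever }i>j\text{ and }m\geq i\},\\
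\iota_{\leq j}(\T)&=\{X\in\D\mid\Hom_{\D/\T_i}(X,\Lambda[m])=0\text{ whenever }i\leq j\text{ and }m\geq i\},
\end{align*}
and $\iota(\T)=\iota_{>j}(\T)\cap\iota_{\leq j}(\T)$. These subcategories are closed under extensions, summands and $[-1]$. Note that $\T_j\cap\iota(\T)=\T_j\cap\iota_{>j}(\T)$. For a silting object $U$, define a flag $\T(U)$ by
\[\T_j(U)=\thi(U^{\geq j}),\qquad\text{where }U^{\geq j}=\bigoplus_{n\geq j}U^n.\]
This subsection is devoted to the following theorem.

\begin{theorem}\label{main}
There are maps $\iota\colon\cflag\D\to\ctor\D$ and $\beta\colon\ctor\D\to\flag\D$ with the following properties.
\begin{enumerate}
\item We have $\beta(\iota(\T))=\T$ for every cofinite flag $\T$.
\item Flags with enough injectives are cofinite, and $\iota$ and $\beta$ restrict to mutually inverse bijections between $\iflag\D$ and $\cctor\D$.
\item We have $\beta(U^\vee)=\T(U)$ for every silting object $U$. Thus $U\mapsto\T(U)$ is a bijection $\silt\D\to\iflag\D$.
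\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{iota} and~\ref{beta-iota} below give (1). By Proposition~\ref{injectives}, flags with enough injectives are cofinite and $\iota$ maps $\iflag\D$ onto $\cctor\D$. So (2) follows from (1). Finally, (3) follows from (1), (2) and Proposition~\ref{iota-silting}.
\end{proof}

\begin{proposition}\label{iota}
If $\T$ is cofinite, then $\iota(\T)=\lp Y$ for a single object $Y\in\D$, and $\iota(\T)\in\ctor\D$.
\end{proposition}

\begin{proof}
Choose $a\leq b$ with $\T_a=\D$ and $\T_{b+1}=0$. Then $\iota_{\leq a}(\T)=\D$ and $\iota_{>b}(\T)=\lp(\Lambda[b])=\Lambda^\vee[b]$. For $a<j\leq b$, the dual of Lemma~\ref{represent} gives an object $Y_j$ such that $\Hom_\D(-,Y_j)$ and $\Hom_{\D/\T_j}(-,\Lambda[j-1])$ are isomorphic on $\Lambda^\vee[b]$. Since $\Lambda^\vee[b]$ is closed under $[-1]$, we may take $Y=\Lambda[b]\oplus\bigoplus_{a<j\leq b}Y_j$. Finally, $\lp Y=\lp((\lp Y)^\perp)$, and $\Lambda[-r]\in\lp Y$ for $r\gg0$.
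\end{proof}

We now define $\beta$. For subcategories $\E$ and $\X$ of $\D$, let $b_\E(\X)$ consist of the objects $X\in\X$ with the following property:
\[\text{if }f\colon X\to X'\text{ satisfies }X'\in\X\text{ and }\Cone(f)\in\E,\text{ then }\Cone(f)\in\X.\]
When $\E$ is the category of 2-term complexes, this is the map of \cite[Proposition 3.2]{G1}, itself modelled on \cite{IT}. Put $b_\E^\infty(\X)=\bigcap_{n\geq0}b_\E^n(\X)$. For $\X\in\ctor\D$, define by descending recursion on $j$
\[\beta_j(\X)=\begin{cases}
0&\text{if }\X\subset\Lambda^\vee[j-1],\\
\D&\text{if }\Lambda[j]\in\X,\\
\thi\bigl(\beta_{j+1}(\X)\cup b_\E^\infty(\X)\bigr)&\text{otherwise, where }\E=\iota_{>j}(\beta(\X)).
\end{cases}\]
Here $\E$ only involves the terms already defined. The first two cases exclude each other, and they apply for $j\gg0$ and $j\ll0$ respectively. So $\beta(\X)$ is a flag.

\begin{lemma}\label{key}
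Let $\T$ be a cofinite flag, $j\in\ZZ$ and $n\geq0$. Every $X\in\iota_{\leq j}(\T)$ admits a triangle $X\to A\to C\to X[1]$ with $A[n]\in\iota_{\leq j}(\T)$ and $C\in\iota_{>j}(\T)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{represent} to $F=\Hom_{\D/\T_j}(X,-)$. The element $\mathrm{id}_X\in F(X)$ is represented by compatible maps $u_r\colon X_r\to X$ for $r\ll0$. These induce the canonical map $\Hom_\D(X,-)\to F$.

For any $i$ and $Y$, we have $\Hom_{\D/\T_i}(-,Y)=\varinjlim\Hom_\D(-,Y')$, where the colimit runs over the maps $Y\to Y'$ with cone in $\T_i$. Exchanging colimits gives
\begin{equation}\label{colimits}
\varinjlim_r\Hom_{\D/\T_i}(X_r,Y)\cong\varinjlim_{Y\to Y'}F(Y')\cong
\begin{cases}F(Y)&\text{if }i\geq j,\\ \Hom_{\D/\T_i}(X,Y)&\text{if }i\leq j.\end{cases}
\end{equation}
Indeed, in the first case $F$ inverts all the maps $Y\to Y'$. In the second case $\T_j\subset\T_i$, so $\varinjlim\Hom_\D(X,Y')\to\varinjlim F(Y')$ is bijective by the calculus of fractions. In this case the identification is induced by the $u_r$.

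Choose $a\leq j$ with $\T_a=\D$. The flag is cofinite and has finitely many distinct terms, so there is $c$ such that $\Hom_{\D/\T_i}(\Lambda,\Lambda[m])=0$ for all $i$ and all $m\geq c$. The transition map
\[\Hom_{\D/\T_i}(X_s,\Lambda[m])\longrightarrow\Hom_{\D/\T_i}(X_{s-1},\Lambda[m])\]
is then bijective whenever $m-s\geq c$. Fix $r\leq a-n-c$ such that $u_r$ is defined. For all $i$ and all $Y=\Lambda[m]$ with $m\geq a-n$, the left-hand colimit in \eqref{colimits} is attained at $X_r$.

Put $A=\Cone(u_r)$ and $C=X_r[1]$. For $m\geq i>j$, the first case of \eqref{colimits} gives $\Hom_{\D/\T_i}(C,\Lambda[m])\cong F(\Lambda[m-1])$. This vanishes because $X\in\iota_{\leq j}(\T)$, so $C\in\iota_{>j}(\T)$. For $i\leq j$, the second case and the long exact sequence give $\Hom_{\D/\T_i}(A,\Lambda[m])=0$ for $m>a-n$. The conditions with $i\leq a$ are empty, so $A[n]\in\iota_{\leq j}(\T)$.
\end{proof}

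\begin{proposition}\label{beta-iota}
If $\T$ is cofinite, then $\beta(\iota(\T))=\T$.
\end{proposition}

\begin{proof}
Put $\X=\iota(\T)$. We prove that $\beta_j(\X)=\T_j$ by descending induction, following the three cases in the definition of $\beta$.

Suppose that $\X\subset\Lambda^\vee[j-1]$ and $\T_j\neq0$. Let $l\geq j$ be maximal with $\T_l\neq0$. Any non-zero object of $\T_l$ has a shift $X$ which lies in $\Lambda^\vee[l]$ but not in $\Lambda^\vee[l-1]$. Then $X\in\T_l\cap\iota_{>l}(\T)\subset\X$, a contradiction. This settles the first case.

If $\Lambda[j]\in\X$, then $\Hom_{\D/\T_j}(\Lambda[j],\Lambda[j])=0$, so $\T_j=\D$.

In the remaining case put $\E=\iota_{>j}(\T)$ and $\R=\iota_{\leq j}(\T)$. By induction, $\E$ is the subcategory used to define $\beta_j(\X)$. We claim that
\begin{equation}\label{step}
b_\E(\E\cap\R[-n])=\E\cap\R[-n-1]\qquad\text{for all }n\geq0.
\end{equation}
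Let $X\in\E\cap\R[-n-1]$. The cone of a map from $X$ to $X'\in\R[-n]$ is an extension of $X[1]$ by $X'$, so it lies in $\R[-n]$. Thus $X$ belongs to the left-hand side.

Conversely, let $X\in b_\E(\E\cap\R[-n])$. Lemma~\ref{key} gives a triangle $X\to A\to C\to X[1]$ with $A\in\R[-n-1]$ and $C\in\E$. Since $\E$ is closed under extensions, $A\in\E\cap\R[-n]$. The definition of $b_\E$ then gives $C\in\R[-n]$. Now $X[1]$ is an extension of $A[1]$ by $C$, so $X[1]\in\R[-n]$. This proves \eqref{step}.

It follows that $b_\E^\infty(\X)=\E\cap\bigcap_n\R[-n]$. An object $X$ of $\bigcap_n\R[-n]$ has $\Hom_{\D/\T_j}(X,\Lambda[m])=0$ for all $m\in\ZZ$, so it lies in $\T_j$. The reverse inclusion is clear, and so $b_\E^\infty(\X)=\E\cap\T_j$. By cofiniteness every object has a shift in $\E$. Hence $\E\cap\T_j$ generates $\T_j$.
\end{proof}

\begin{proposition}\label{iota-silting}
For every silting object $U$, the flag $\T(U)$ is cofinite and $\iota(\T(U))=U^\vee$.
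\end{proposition}

\begin{proof}
We may assume that $U$ is basic. The flag $\T=\T(U)$ is cofinite by Corollary~\ref{presilting-cofinite}. Consider the triangles \eqref{tower} for $\Lambda$. They show that
\begin{equation}\label{syzygy}
Z_{j-1}\cong\Lambda[j-1]\quad\text{in }\D/\T_j.
\end{equation}
Let $X\in U^\vee$ and $m\geq j$. Since $Z_{j-1}\in U^\wedge$, Lemma~\ref{reduction}(2) for $U^{\geq j}$ gives
\[\Hom_{\D/\T_j}(X,\Lambda[m])\cong\Hom_\D(X,Z_{j-1}[m-j+1])=0.\]
Hence $U^\vee\subset\iota(\T)$.

Suppose that the inclusion is strict. Proposition~\ref{iota} and Lemma~\ref{mutation} give an indecomposable summand $W$ of $U$ and a triangle $W\xrightarrow{g}B\to C\to W[1]$ with $B\in\add(U/W)$ and $C\in\iota(\T)$. Let $j$ be the largest integer for which there is a split monomorphism $s\colon W\to U^j$. By \eqref{syzygy},
\[\Hom_{\D/\T_{j+1}}(C,Z_j[1])\cong\Hom_{\D/\T_{j+1}}(C,\Lambda[j+1])=0.\]
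So $p_js\colon W\to Z_j$ factors through $g$ in $\D/\T_{j+1}$. By Lemma~\ref{reduction}(2), it factors in $\D$ through an object of $\add(B\oplus U^{\geq j+1})$. By the choice of $j$, this object has no summand $W$. As $p_j$ is a right $\add U$-approximation, we obtain $p_js=p_jt$ for a radical map $t\colon W\to U^j$. Then $s-t$ is a split monomorphism annihilated by $p_j$. This contradicts the minimality of $p_j$.
\end{proof}

It remains to recognize the flags $\T(U)$. For a flag $\T$, consider the condition
\begin{equation}\tag{$\mathrm I_j$}
\T_j\text{ is generated by an injective object of }\T_j\cap\iota(\T).
\end{equation}
Such an object is presilting. The condition holds trivially for $j\gg0$.

\begin{lemma}\label{gluing}
Assume $(\mathrm I_i)$ for all $i>j$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\A_j(\T)$ has an injective cogenerator;
\item $\A_j(\T)$ has an injective object which generates $\T_j/\T_{j+1}$;
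\item $(\mathrm I_j)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\overline\D=\D/\T_{j+1}$ and $\A=\A_j(\T)$.

(b)$\Rightarrow$(a). If $E$ is as in (b), then $\A=E^\vee$ by Proposition~\ref{standard}. So $E$ is an injective cogenerator.

(a)$\Rightarrow$(b). Let $E$ be an injective cogenerator and $X_0\in\A$. Choose triangles $X_n\to E_n\to X_{n+1}\to X_n[1]$ in $\overline\D$ with $E_n\in\add E$ and $X_{n+1}\in\A$. Dimension shifting gives
\[\Hom_{\overline\D}(X_{n+1},X_n[1])\cong\Hom_{\overline\D}(X_{n+1},X_0[n+1]).\]
For $n\gg0$ we have $X_0[n]\in\Lambda^\wedge$ in $\D$, so the right-hand side vanishes by the definition of $\A$. Then $X_n\in\add E$, and so $X_0\in\thi(E)$. By Corollary~\ref{presilting-cofinite}, every object of $\T_j/\T_{j+1}$ has a shift in $\A$. Hence $E$ generates $\T_j/\T_{j+1}$.

(b)$\Leftrightarrow$(c). For $i>j$ let $V_i$ be as in $(\mathrm I_i)$. Put $V=V_{j+1}$ and $\C=\T_j\cap\iota(\T)$. We first show that
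\begin{equation}\label{lift}
\C\subset\lp V,\quad\text{and the essential image of $\C$ in $\overline\D$ is $\A[j]$.}
\end{equation}
The image of $\C$ lies in $\A[j]$ by definition. Choose $q$ such that $\Lambda[j]\in(V_i[-q])^\perp$ for all $i>j$. Then choose $r\geq0$ such that $V_i[-q]\in V^\wedge[-r]$ for all $i>j$.

Let $X\in\T_j$ have image in $\A[j]$. Lemma~\ref{reduction}(1) gives a triangle $X'\to X\to A\to X'[1]$ with $A\in\T_{j+1}$ and $X'\in\lp(V[-r])$. Then $X'$ lies in $\lp V$ and in each $\lp(V_i[-q])$. For $i>j$ and $m>j$, two applications of Lemma~\ref{reduction}(2) give
\[\Hom_{\D/\T_i}(X',\Lambda[m])\cong\Hom_\D(X',\Lambda[m])\cong\Hom_{\overline\D}(X,\Lambda[m])=0.\]
Hence $X'\in\C$, which proves the second part of \eqref{lift}. The same vanishing gives $X'[1]\in\iota_{>j+1}(\T)$. So if $X\in\C$, then $A\in\T_{j+1}\cap\iota_{>j+1}(\T)$, which is contained in $\lp V$ by $(\mathrm I_{j+1})$. As $X'\in\lp V$, we get $X\in\lp V$. This proves \eqref{lift}.

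By \eqref{lift} and Lemma~\ref{reduction}(2), an object $E\in\C\cap V^\perp$ is injective in $\C$ if and only if its image is injective in $\A[j]$. Every injective object of $\C$ lies in $V^\perp$, because $V\in\C$. So (c) implies (b).

Conversely, assume (b). Choose $X\in\C$ whose image is injective in $\A[j]$ and generates $\T_j/\T_{j+1}$. By Lemma~\ref{reduction}(1), there is a triangle $X\to E\to A'\to X[1]$ with $E\in V^\perp$ and $A'\in V^\vee\subset\C$. Then $E\in\C\cap V^\perp$ and $E\cong X$ in $\overline\D$. Thus $E\oplus V$ is injective in $\C$ and generates $\T_j$.
\end{proof}

\begin{proposition}\label{injectives}
If $\T$ has enough injectives, then $\T$ is cofinite and $\iota(\T)$ is complete. For every silting object $U$, the flag $\T(U)$ has enough injectives. Hence $\iota$ maps $\iflag\D$ onto $\cctor\D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gluing} and descending induction, a flag has enough injectives if and only if it satisfies $(\mathrm I_j)$ for all $j$. Such a flag is cofinite by Corollary~\ref{presilting-cofinite}. Taking $j\ll0$, we get a silting object $U$ which is injective in $\iota(\T)$. Then $U^\vee\subset\iota(\T)\subset\lp U=U^\vee$.

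Conversely, let $U$ be silting. Since $\iota(\T(U))=U^\vee$, the object $U^{\geq j}$ satisfies the requirement of $(\mathrm I_j)$ for $\T(U)$.
\end{proof}

\begin{remark}
The category $\A_j(\T)$ depends on the pair $\T_j\supset\T_{j+1}$ but not on the integer $j$. So the indices at which a flag with enough injectives jumps can be moved freely. Theorem~\ref{main} therefore partitions $\silt\D$ into families, each parametrized by all integer tuples $a_1<\dots<a_l$ of some fixed length $l$.
\end{remark}

\begin{example}[\textbf{$\iota$ is not injective on all flags}]
Let $\Lambda$ be the Auslander algebra of $\Bbbk[x]/(x^2)$, so that $\K^b(\proj\Lambda)=\D^b(\Mod\Lambda)$. Its indecomposable projective and simple modules fit into exact sequences
\[0\to P_2\to P_1\to S_1\to0,\qquad 0\to S_1\to P_2\to S_2\to0.\]
Let $\N=\thi(P_1\oplus S_2)$. The exact functor $\Hom(P_1,-)$ sends $\N$ to perfect complexes over $\End(P_1)\cong\Bbbk[x]/(x^2)$, and it sends $S_1$ to $\Bbbk$. So $\N\neq\D$. In $\D/\N$ we have $\Lambda\cong P_2\cong S_1\cong P_2[1]\cong\Lambda[1]$.

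For $a<0$, consider the flag equal to $\D$ for $j\leq a$, to $\N$ for $a<j\leq0$, and to $0$ for $j>0$. Its image under $\iota$ is $\N\cap\Lambda^\vee$, whatever the value of $a$. Thus cofiniteness cannot be removed from Theorem~\ref{main}(1). We do not know whether it is enough to assume that $\Hom_{\D/\T_j}(\Lambda,\Lambda[m])=0$ for $m\gg0$.
\end{example}

\subsection{Thick subcategories of the category of $(d+1)$-term complexes}

Fix $d\geq1$ and put $\K_d=\Lambda^\wedge\cap\Lambda^\vee[d]$. This is an extriangulated category, whose conflations are the triangles with all three terms in $\K_d$. A subcategory of $\K_d$ is \emph{thick} if it is closed under summands and contains the third term of a conflation whenever it contains the other two. We write $\thi_d(V)$ for the thick subcategory of $\K_d$ generated by $V$, and $\silt\K_d$ for the elements of $\silt\D$ that lie in $\K_d$.

Let $\Ss=(\Ss_1\supset\dots\supset\Ss_d)$ be a chain of thick subcategories of $\K_d$. It defines a flag $\overline\Ss$, equal to $\D$ for $j\leq0$, to $\thi(\Ss_j)$ for $1\leq j\leq d$, and to $0$ for $j>d$. Put $\iota(\Ss)=\iota(\overline\Ss)\cap\K_d$. This subcategory of $\K_d$ is closed under extensions, cocones and summands.

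\begin{definition}
The chain $\Ss$ is \textbf{resolving} if $\iota(\Ss)$ is a resolving subcategory, that is, if $\Lambda\in\iota(\Ss)$. It \textbf{has enough injectives} if for each $1\leq j\leq d$ we have $\Ss_j=\thi_d(E_j)$ for an injective object $E_j$ of $\Ss_j\cap\iota(\Ss)$. We write $\ichain\K_d$ for the set of resolving chains with enough injectives.
\end{definition}

\begin{theorem}\label{dterm}
The assignment
\[U\longmapsto\Ss(U)=\bigl(\thi_d(U^j\oplus\dots\oplus U^d)\bigr)_{1\leq j\leq d}\]
is a bijection $\silt\K_d\to\ichain\K_d$, and $\iota(\Ss(U))=U^\vee\cap\K_d$.
\end{theorem}

We need a lemma, whose case $d=1$ appears in \cite{G2}.

\begin{lemma}\label{restrict}
If $V\in\K_d$ is presilting, then $\thi_d(V)=\thi(V)\cap\K_d$. Moreover, $V$ is an injective cogenerator of $V^\vee\cap\K_d$.
\end{lemma}

\begin{proof}
We have $V^\vee\subset\Lambda^\vee[d]$ and $V^\wedge\subset\Lambda^\wedge$. Let $X\in\K_d$ lie in $\add V[-r]*\dots*\add V$ with $r>0$. There is a triangle $X\to V'\to X'\to X[1]$ with $V'\in\add V$ and $X'\in\add V[1-r]*\dots*\add V$. Since $\Lambda^\wedge$ is closed under cones, $X'\in\K_d$. This proves the last assertion. By induction on $r$ it also gives $V^\vee\cap\K_d\subset\thi_d(V)$. Dually, $V^\wedge\cap\K_d\subset\thi_d(V)$.

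For arbitrary $X\in\thi(V)\cap\K_d$, take a triangle $Y\to X_0\to X\to Y[1]$ with $X_0\in V^\vee$ and $Y\in V^\wedge$. Then $X_0\in\Lambda^\wedge$, being an extension of $X$ by $Y$. Likewise $Y\in\Lambda^\vee[d]$, being an extension of $X_0$ by $X[-1]$. So the triangle is a conflation and $X\in\thi_d(V)$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dterm}]
A silting object $U$ lies in $\K_d$ if and only if $\Lambda\in U^\vee\subset\Lambda^\vee[d]$. Suppose that this holds. Then $\Lambda[d]\in U^\wedge$, so $U^n=0$ for $n>d$. Also $\Lambda\in\iota(\T(U))$, which forces $\T_0(U)=\D$. Hence $\overline{\Ss(U)}=\T(U)$, and $\iota(\Ss(U))=U^\vee\cap\K_d$ by Proposition~\ref{iota-silting}. So $\Ss(U)$ is resolving and has enough injectives, with $E_j=U^{\geq j}$. By Theorem~\ref{main}, the assignment is injective.

Now let $\Ss\in\ichain\K_d$, with the $E_j$ chosen basic, and put $\T=\overline\Ss$. For $1\leq j\leq d$ we have $\T_j=\thi(E_j)$, and $\Ss_j=\T_j\cap\K_d$ by Lemma~\ref{restrict}. In particular $\T$ is cofinite.

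We claim that $\T_j\cap\iota(\T)=E_j^\vee$. Otherwise, Proposition~\ref{iota} and Lemma~\ref{mutation} give a triangle $W\to B\to C\to W[1]$, where $W$ is an indecomposable summand of $E_j$, $B\in\add(E_j/W)$ and $C\in\iota(\T)$. We have $C\in\Lambda^\wedge$ and $\iota(\T)\subset\Lambda^\vee[d]$. So $C\in\Ss_j\cap\iota(\Ss)$. As $E_j$ is injective in this category, the triangle splits. Then $W$ is a summand of $B$, which is absurd.

Thus $(\mathrm I_j)$ holds for all $j\geq1$. Since $\Ss$ is resolving, $\Lambda$ belongs to $\A_0(\T)$. It is injective there by definition, and it generates $\D/\T_1$. For $j<0$ we have $\A_j(\T)=0$. By Lemma~\ref{gluing}, the flag $\T$ has enough injectives. So $\T=\T(U)$ for a silting object $U$ with $U^\vee=\iota(\T)$. Then $\Lambda\in U^\vee\subset\Lambda^\vee[d]$, so $U\in\K_d$. Lemma~\ref{restrict} gives $\Ss=\Ss(U)$.
\end{proof}

\begin{remark}\label{d1}
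Let $E\in\K_d$ be presilting. Then $\Lambda\in\lp E$ and $\Lambda[d]\in E^\perp$. So Lemma~\ref{reduction}(2) gives $\Hom_{\D/\thi(E)}(\Lambda,\Lambda[m])=0$ for $m\geq d$. For $d=1$, a chain with enough injectives is therefore automatically resolving. Moreover $\Ss_1\subset\iota(\Ss)$ in this case. By \cite[Proposition 3.10 and the proof of Lemma 3.11]{G1}, the set $\ichain\K_1$ is then the set of thick subcategories with enough injectives, and Theorem~\ref{dterm} is Garcia's bijection. For $d\geq2$ the resolving condition is needed; see Example~\ref{A3}.
\end{remark}

\subsection{Linking flags and wide subcategories}

In this subsection, $\Lambda$ is a finite-dimensional algebra and $\D=\K^b(\proj\Lambda)$. For $\C\subset\D$ and $\W\subset\D^b(\Mod\Lambda)$, put
\begin{align*}
\Ww(\C)&=\{M\in\D^b(\Mod\Lambda)\mid\Hom(\C,M[m])=0\text{ for all }m\in\ZZ\},\\
\Tt(\W)&=\{X\in\D\mid\Hom(X,\W[m])=0\text{ for all }m\in\ZZ\}.
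\end{align*}
For a 2-term complex $X$ and a module $M$, this orthogonality is the $M$-semistability of \cite{G1}.

Let $U$ be silting. By \cite{KY}, the category
\[\HH_U=\{M\in\D^b(\Mod\Lambda)\mid\Hom(U,M[m])=0\text{ for }m\neq0\}\]
is the heart of a bounded t-structure, and every bounded t-structure with length heart arises in this way from a unique basic $U$. The functor $\Hom(U,-)$ is an equivalence $\HH_U\to\Mod\End(U)$. It sends the $m$-th cohomology of a complex $M$ for this t-structure to $\Hom(U,M[m])$.

Let $\alpha_j(\HH_U)$ be the largest Serre subcategory of $\HH_U$ whose objects have zero ordinary cohomology in all degrees $\leq-j$. It is the extension closure of the simple objects with this property.

\begin{theorem}\label{wide}
For every silting object $U$ and every $j\in\ZZ$ we have
\begin{gather*}
\Ww(\T_j(U))\cap\HH_U=\alpha_j(\HH_U),\qquad\Ww(\T_j(U))=\thi\alpha_j(\HH_U),\\
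\Tt(\alpha_j(\HH_U))=\T_j(U).
\end{gather*}
In particular, a bounded t-structure with length heart $\HH$ is determined by the thick subcategories $\thi\alpha_j(\HH)$. If $U\in\K_d$, then $\alpha_1(\HH_U)=\Ww(\T_1(U))\cap\Mod\Lambda$.
\end{theorem}

\begin{proof}
Let $S\in\HH_U$ be simple and $X\in\D$. We first check that
\begin{equation}\label{betti}
\Hom(U^n(X),S)\cong\Hom(X[n],S).
\end{equation}
Consider the triangles \eqref{tower}, with $N\geq n$. Since $\Hom(U^\wedge[1],S)=0$, each map $\Hom(p_k,S)$ is injective. By minimality, the composite $U^{k-1}(X)\to Z_{k-1}\to U^k(X)$ is radical. So $\Hom(-,S)$ annihilates it, and therefore annihilates $Z_{k-1}\to U^k(X)$. The long exact sequences give $\Hom(U^k(X),S)\cong\Hom(Z_k,S)$, and $\Hom(Z_{k-1},S[m])\cong\Hom(Z_k,S[m+1])$ for $m\geq0$. Thus $\Hom(U^n(X),S)\cong\Hom(Z_N,S[N-n])$, which is \eqref{betti}.

For $X=\Lambda$ we get $\Hom(U^n,S)\cong H^{-n}(S)$. Hence
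\[\alpha_j(\HH_U)=\{M\in\HH_U\mid\Hom(U^{\geq j},M)=0\},\]
which is the first equality. A complex is orthogonal to all shifts of $U^{\geq j}$ if and only if all its cohomology objects in $\HH_U$ are. This gives the second equality.

It is now clear that $\T_j(U)\subset\Tt(\alpha_j(\HH_U))$. Let $X\in\Tt(\alpha_j(\HH_U))$, and let $W$ be an indecomposable summand of $U$ which is not in $\add U^{\geq j}$. The simple object $S$ with $\Hom(W,S)\neq0$ lies in $\alpha_j(\HH_U)$. By \eqref{betti}, $W$ is a summand of no $U^n(X)$. So $X\in\thi(U^{\geq j})$, which gives the third equality. This equality and Theorem~\ref{main} give the assertion on t-structures.

Finally, let $U\in\K_d$. Since $\Lambda\in U^\vee$, the objects of $\HH_U$ have no cohomology in positive degrees. So $\alpha_1(\HH_U)\subset\Mod\Lambda$. For a complex in $\Ww(\T_1(U))$, the cohomology objects in $\HH_U$ are therefore modules, and so they are its ordinary cohomology modules. A module in $\Ww(\T_1(U))$ thus lies in $\HH_U$, and the last assertion follows.
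\end{proof}

\section{Silting-discrete categories}

Recall that $\D$ is \emph{silting-discrete} if $\silt\K_d$ is finite for every $d$. By \cite[Theorem 2.4]{AM}, this holds if and only if, for every silting object $P$, only finitely many $U\in\silt\D$ satisfy $P^\vee\subset U^\vee\subset P^\vee[1]$. The equivalence of (1) and (2) below is the cotorsion counterpart of known results on t-structures \cite{PSZ,AMY}. The infinite chain of mutations in the proof is constructed as in \cite{DIJ}.

\begin{theorem}\label{discrete}
The following are equivalent:
\begin{enumerate}
\item $\D$ is silting-discrete;
\item $\ctor\D=\cctor\D$;
\item $\iota\colon\cflag\D\to\ctor\D$ is bijective.
\end{enumerate}
In this case every cofinite flag has enough injectives, and $U\mapsto\T(U)$ is a bijection $\silt\D\to\cflag\D$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, condition (2) implies (3) and the last assertion.

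(1)$\Rightarrow$(2). Let $\X\in\ctor\D$, with $\Lambda^\vee[-r]\subset\X\subset\Lambda^\vee[r]$. The objects $U\in\silt\D$ with $\Lambda^\vee[-r]\subset U^\vee\subset\X$ form a non-empty finite set. Choose one with $U^\vee$ maximal. If $U^\vee\neq\X$, then Lemma~\ref{mutation} gives a mutation $U'=(U/W)\oplus C$ which lies in $\X$. It is silting by \cite[Theorem 2.31]{AI}. The non-split triangle $W\to B\to C\to W[1]$ shows that $U^\vee\subsetneq U'^\vee$, a contradiction.

(3)$\Rightarrow$(1). Suppose that, for some silting object $P$, infinitely many $U\in\silt\D$ satisfy $P^\vee\subset U^\vee\subset P^\vee[1]$. We construct silting objects $U_0=P[1],U_1,U_2,\dots$ with $U_{n+1}^\vee\subsetneq U_n^\vee$, such that for each $n$ infinitely many $U$ satisfy $P^\vee\subset U^\vee\subset U_n^\vee$. Suppose $U_n$ is given. By the dual of Lemma~\ref{mutation}, each $U^\vee\subsetneq U_n^\vee$ is contained in $U'^\vee$ for one of the finitely many irreducible right mutations $U'$ of $U_n$. So one of these mutations can serve as $U_{n+1}$.

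The subcategory $\X=\bigcap_nU_n^\vee=\lp\{U_n\mid n\geq0\}$ belongs to $\ctor\D$. By (3) and Proposition~\ref{iota}, we have $\X=\lp Y$ for some object $Y$. Since $P\in\X$, we have $Y\in P^\wedge$.

Put $\Gamma=\End(P)$ and $H=\Hom(P,-)$, and let $\nu$ be the Nakayama functor of $\Gamma$. For a map $x\colon P_1\to P_0$ in $\add P$ with cone $X$, let $K_X$ be the kernel of $\nu H(x)$. Each $U_n$ is such a cone. For $Z\in P^\wedge$, the space $\Hom(X,Z[m])$ vanishes for $m\geq2$. For $m=1$ it is the cokernel of $\Hom(x,Z)$, which is dual to $\Hom_\Gamma(HZ,K_X)$. Therefore
\begin{equation}\label{AR}
X\in\lp Z\iff\Hom_\Gamma(HZ,K_X)=0.
\end{equation}
Projective presentations show that every module in $\Mod\Gamma$ is of the form $HZ$. Injective copresentations show that it is also of the form $K_X$. By \eqref{AR}, the subcategories
\[\G_n=H(U_n^\wedge)=\{M\in\Mod\Gamma\mid\Hom_\Gamma(M,K_{U_n})=0\}\]
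form an increasing chain of torsion classes. So their union $\G$ is a torsion class.

Choose $X$ such that $K_X$ is the torsion-free quotient of $HY$ with respect to $\G$. Since $HU_n\in\G$ for all $n$, \eqref{AR} gives $X\in\X=\lp Y$. Applying \eqref{AR} again, we get $\Hom_\Gamma(HY,K_X)=0$, so $K_X=0$. Thus $HY\in\G_n$ for some $n$. This means that $U_n\in\lp Y\subset U_{n+1}^\vee$, a contradiction.
\end{proof}

\begin{corollary}\label{count}
Let $\D$ be silting-discrete. A thick subcategory of $\D$ is cofinite if and only if it is generated by a summand of a silting object. The set $\silt\K_d$ is in bijection with the chains $\T_1\supset\dots\supset\T_d$ of such subcategories satisfying $\Hom_{\D/\T_j}(\Lambda,\Lambda[m])=0$ for all $m\geq j$.
\end{corollary}

\begin{proof}
Every cofinite thick subcategory is a term of a cofinite flag, hence of some $\T(U)$. The converse is Corollary~\ref{presilting-cofinite}. As seen in the proof of Theorem~\ref{dterm}, we have $U\in\K_d$ if and only if $\T_0(U)=\D$, $\T_{d+1}(U)=0$ and $\Lambda\in\iota(\T(U))$.
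\end{proof}

\begin{example}\label{A3}
Let $\Lambda$ be the path algebra of the linearly oriented quiver $A_3$ modulo the square of its radical. Let $S=(P_3\to P_2\to P_1)$ be the simple module of projective dimension $2$. The category $\D\simeq\D^b(\Mod\Bbbk A_3)$ is silting-discrete. Its $14$ thick subcategories are generated by presilting objects, and they form the lattice of noncrossing partitions of a $4$-element set \cite{IT}.

The algebra $\Lambda$ has $12$ basic 2-term silting complexes. So $\Lambda$ is presilting in $\D/\N$ for exactly $12$ thick subcategories $\N$. The two others are $\thi(S)$ and $\thi(S\oplus P_2)$, for which $\Hom_{\D/\N}(P_1,P_3[1])\neq0$. Both are generated by presilting objects of $\K_2$, so $\Hom_{\D/\N}(\Lambda,\Lambda[m])=0$ for $m\geq2$ by Remark~\ref{d1}. In particular, the chain $\add S\supset\add S$ in $\K_2$ has enough injectives but is not resolving.

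The only condition in Corollary~\ref{count} is therefore that $\T_1$ differs from these two subcategories. This excludes $d$ and $d^2$ chains respectively. The total number of chains is a Fuss--Catalan number, so
\[|\silt\K_d|=\frac14\binom{4d+4}{3}-d-d^2.\]
For $d=1,2,3$ this gives $12$, $49$ and $128$.
\end{example}

\end{document}
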